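\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}

\title{Ortholengths determine a hyperbolic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meyerhoff proved that a closed hyperbolic $3$-manifold is determined by the
complex distances between its closed geodesics, together with some auxiliary
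data. We show that the auxiliary data are unnecessary. In every dimension, a
finite volume hyperbolic manifold is determined up to isometry by the unmarked
family of sets $D(\gamma)$, where $D(\gamma)$ is the set of real lengths of the
common perpendiculars from a closed geodesic $\gamma$ to itself. In dimension
at least $3$, one suitably chosen geodesic suffices if its length and the
multiplicities are recorded. We also construct arbitrarily large families of
non-isometric $3$-manifolds whose ortholengths agree once they are no longer
grouped by geodesic.
\end{abstract}

\section{Introduction}
\label{S:Intro}

Let $M$ be a hyperbolic manifold, by which we always mean a complete, connected
manifold of curvature $-1$, finite volume and dimension $n\geq2$. The examples
of Vign\'eras \cite{Vigneras} and the method of Sunada \cite{Sunada} show that
the lengths of the closed geodesics do not determine $M$. To obtain a complete
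invariant of closed hyperbolic $3$-manifolds, Meyerhoff \cite{Meyerhoff}
introduced the \emph{ortholength spectrum}, which lists the complex lengths of
the common perpendiculars between closed geodesics. He proved that it
determines the manifold when it is supplemented by data on how the
perpendiculars are arranged. This leaves open whether the ortholengths alone
are enough.

In this paper we answer that question in all dimensions. For a primitive,
unoriented closed geodesic $\gamma$ in $M$, let $D(\gamma)$ be the set of
positive distances between lifts of $\gamma$ to $\HH^n$, and put
\[
\cD(M)=\{D(\gamma)\mid \gamma\text{ is a closed geodesic in }M\}.
\]
This is a set of subsets of $\R$, with no markings or multiplicities. Our main
result is that \emph{hyperbolic manifolds $M$ and $M'$ with $\cD(M)=\cD(M')$
are isometric} (see Theorem \ref{T:Main}). Thus one can discard Meyerhoff's
auxiliary data, and also the angles of twist, the lengths of the geodesics and
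all perpendiculars joining different geodesics. When $n\geq3$ we show further
that $M$ contains a single closed geodesic whose length and ortholengths,
counted with multiplicity, distinguish $M$ from every other hyperbolic manifold
(see Theorem \ref{T:One}).

The invariant $\cD(M)$ remembers which ortholengths belong to the same
geodesic, and this information cannot be dropped. If all the perpendiculars are
pooled into one list, then arbitrarily many closed $3$-manifolds can have the
same list, even when each entry records the complex lengths of the
perpendicular and of the two geodesics which it joins (see Theorem
\ref{T:Pooled}).

Apart from Meyerhoff's theorem, the closest earlier result known to us is due
to Mondal \cite{Mondal}. He determines a closed hyperbolic surface of given
genus from the lengths of pairs of simple closed geodesics together with their
cyclically ordered angles of intersection. For surfaces with geodesic boundary
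there is also Basmajian's spectrum of perpendiculars to the boundary
\cite{Basmajian}. Masai and McShane \cite{MM} show that it determines the
surface up to a finite ambiguity, which cannot in general be removed (see also
Le Quellec \cite{LeQuellec}).

The difficulty is that an unmarked set of distances does not say which pair of
lines each distance comes from. For finite configurations of points, this can
be overcome when the co-ordinates are generic (see Boutin--Kemper \cite{BK} and
Gortler--Theran--Thurston \cite{GTT}). The lifts of a closed geodesic are never
generic. We therefore pass to limits of closed geodesics, as Mondal does, and
arrange that the limit contains exactly one orbit of lines with transcendental
end-points. Distances then become algebraic functions of an end-point, and the
fundamental group can be read off from these functions.

Section \ref{S:Lines} contains the facts that we need about distances between
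lines, and in Section \ref{S:Limits} we construct the limit just described. The
main theorems are proved in Section \ref{S:Rigidity}. Section \ref{S:Eg} gives
the examples, and Section \ref{S:Conc} closes with some questions.

\section{Distances between lines in hyperbolic space}
\label{S:Lines}

In this section we show how a line is constrained by its distances to the
lines in an orbit of a lattice.

Give $V=\R^{n+1}$ the form $\ip{p}{q}=p_0q_0-p_1q_1-\dots-p_nq_n$, and let
$\HH^n=\{p\mid \ip pp=1,\ p_0>0\}$. We regard the isometry group $G$ of $\HH^n$
as a group of matrices and write $G^0$ for its identity component. The sphere
at infinity $S$ is the set of null directions in $V$. We use the same letter
for a point of $S$ and for a vector representing it. The normalisation $p_0=1$
identifies $S$ with the unit sphere in $\R^n$, and then
$\ip pq=\frac12|p-q|^2$.

A \emph{line} is an ordered pair of distinct points of $S$, and $\cL$ is the
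manifold of lines. For lines $x=(p,q)$ and $y=(r,s)$, let $c(x,y)$ be $\cosh$
of the distance between the corresponding geodesics, and define
\[
A(x,y)=\frac{\ip pr\ip qs}{\ip pq\ip rs},\qquad
B(x,y)=\frac{\ip ps\ip qr}{\ip pq\ip rs}.
\]
These numbers are non-negative and do not depend on the representing vectors.
Reversing either line interchanges them. Both are linear in the tensor
$p\otimes q/\ip pq$. This tensor will play the part of the line matrices of
Fenchel \cite{Fenchel}, with which Dowty \cite[\S2]{Dowty} recovers a marked
configuration of lines in $\HH^3$ from its complex distances by linear algebra.

\begin{lemma}
\label{L:Dist}
For any two lines, $c=\sqrt A+\sqrt B$ and $|\sqrt A-\sqrt B|\leq1$. If $n=2$
and $c>1$, then $|\sqrt A-\sqrt B|=1$.
\end{lemma}

\begin{proof}
Choose future-pointing representatives with $\ip pq=\ip rs=\frac12$. The points
of the two geodesics are $e^\alpha p+e^{-\alpha}q$ and $e^\beta r+e^{-\beta}s$,
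and $\cosh$ of the distance between these points is
\[
e^{\alpha+\beta}\ip pr+e^{-\alpha-\beta}\ip qs
+e^{\alpha-\beta}\ip ps+e^{\beta-\alpha}\ip qr .
\]
Its infimum over $\alpha+\beta$ and $\alpha-\beta$ is $\sqrt A+\sqrt B$. The
inequality is Ptolemy's inequality for four points of the unit sphere. For four
points of a circle, Ptolemy's theorem says that one of $\sqrt A$, $\sqrt B$ and
$1$ is the sum of the other two. This gives the last assertion.
\end{proof}

So $c$ is continuous on $\cL\times\cL$, it is smooth where $c>1$, and
\begin{equation}
\label{E:Quartic}
c^4-2(A+B)c^2+(A-B)^2=0 .
\end{equation}

\begin{lemma}
\label{L:Deriv}
Let $v$ be a non-zero tangent vector to $\cL$ at $x$, and let $R>1$. There is a
non-empty open set $O\subseteq S$ such that, for every line $y$ with both
end-points in $O$, we have $c(x,y)>R$ and the derivative of $c(\cdot,y)$ along
$v$ is non-zero.
\end{lemma}

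\begin{proof}
On the unit sphere we have $c(x,y)=f/|r-s|$, where
\[
f=\frac{|p-r|\,|q-s|+|p-s|\,|q-r|}{|p-q|}.
\]
The function $f$ is smooth and positive when $r,s\notin\{p,q\}$, even if $r=s$.
Write $v=(\dot p,\dot q)$ and assume by symmetry that $\dot p\neq0$. When
$r=s=\zeta$, the derivative of $\log f$ along $v$ is
\[
\frac{\dot p\cdot(p-\zeta)}{|p-\zeta|^2}
+\frac{\dot q\cdot(q-\zeta)}{|q-\zeta|^2}
-\frac{(\dot p-\dot q)\cdot(p-q)}{|p-q|^2}.
\]
This is unbounded as $\zeta$ approaches $p$ along the great circle tangent to
$\dot p$. Choose $\zeta\neq p,q$ at which it is non-zero, and take for $O$ a
small enough neighbourhood of $\zeta$.
\end{proof}

We will often use the fact that, for a lattice in $G$, the pairs of fixed
points of its loxodromic elements are dense in $S\times S$.

\begin{lemma}
\label{L:Span}
Let $\Gamma<G$ be a lattice, let $y$ be a line and let $O\subseteq S$ be open
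and non-empty. Let $Y$ be the set of lines in $\Gamma y$ with both end-points
in $O$. Then the first end-points of the lines of $Y$ are dense in $O$, and the
tensors $r\otimes s$ with $(r,s)\in Y$ span $V\otimes V$.
\end{lemma}

\begin{proof}
Choose a loxodromic $h\in\Gamma$ whose attracting point lies in $O$ and whose
repelling point $\zeta$ is not an end-point of $y$. Then $h^jy\in Y$ for large
$j$. Applying this to open subsets of $O$ proves the first assertion.

Write $y=(r,s)$, and suppose that a bilinear form $\beta$ vanishes on the
end-points of each line of $Y$. If $g\in\Gamma$ and $gy$ does not end at
$\zeta$, then $\beta(h^jgr,h^jgs)=0$ for all large $j$. By the Cayley--Hamilton
theorem, the identity is a linear combination of arbitrarily high powers of the
invertible map $h\otimes h$. Hence $\beta(gr,gs)=0$. The polynomial
$g\mapsto\beta(gr,gs)\ip{gr}{\zeta}\ip{gs}{\zeta}$ therefore vanishes on
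$\Gamma$, and so on $G^0$ by Borel's density theorem \cite{Borel}. The last two
factors are not identically zero on the connected group $G^0$, so the first one
is. Since $G^0$ is transitive on $\cL$ and null vectors span $V$, we get
$\beta=0$.
\end{proof}

For a subfield $F\subseteq\R$, let $\overline F$ be the field of real numbers
algebraic over $F$. Thus $F$ is real closed exactly when $F=\overline F$. A
point of $S$ is \emph{defined over} $F$ if its normalised co-ordinates lie in
$F$, and a line is defined over $F$ if its end-points are. A loxodromic or
parabolic isometry with entries in a real closed field $F$ has its fixed points
defined over $F$. For a set of lines $\cX$ we write
\[
C(\cX)=\{c(x,y)\mid x,y\in\cX\}\setminus\{1\}.
\]

\begin{lemma}
\label{L:Tri}
Let $\cX$ be a non-empty set of lines, invariant under a lattice $\Gamma$.
\begin{itemize}
\item[\rm(1)] If $C(\cX)$ is countable, then so is $\cX$.
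\item[\rm(2)] Let $F$ be a real closed field containing $C(\cX)$ and the matrix
entries of $\Gamma$. If one line of $\cX$ is defined over $F$, then all are.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $y\in\cX$, defined over $F$ in case (2), and let $x\in\cX$. By Lemmas
\ref{L:Deriv} and \ref{L:Span}, the differentials at $x$ of the functions
$c(\cdot,gy)$, where $g\in\Gamma$ and $c(x,gy)>1$, span the cotangent space.
So $x$ is an isolated solution of a finite system of equations
$c(\cdot,g_iy)=u_i$ with $u_i\in C(\cX)$. In case (1) there are countably many
such systems, each with countably many isolated solutions. In case (2) the
solution set is semi-algebraic over $F$, so its isolated points are defined
over $F$ by the Tarski--Seidenberg principle (see \cite{BCR}).
\end{proof}

\section{Limits of closed geodesics}
\label{S:Limits}

In this section we construct closed geodesics whose lifts converge to a
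countable set of lines with only one orbit of transcendental lines.

Write $M=\HH^n/\Gamma$. For a closed geodesic $\gamma$, let
$\cX(\gamma)\subseteq\cL$ be the set of its lifts, each taken with both
orientations. Then $C(\cX(\gamma))=\cosh D(\gamma)$. We use the Chabauty
topology on closed subsets of $\cL$. So $\cX_j\to\cX$ means that each line of
$\cX$ is the limit of a sequence $x_j\in\cX_j$, and that every subsequential
limit of such a sequence lies in $\cX$. Every sequence of closed sets has a
convergent subsequence.

\begin{lemma}
\label{L:Limit}
For a sequence $\gamma_j$ of closed geodesics in $M$, let $U$ be the set of
numbers $u>1$ which are limits of sequences $u_j\in\cosh D(\gamma_j)$.
\begin{itemize}
\item[\rm(1)] If the $\gamma_j$ lie in a fixed compact subset of $M$ and
$\cX(\gamma_j)\to\cX$, then $U=C(\cX)$.
\item[\rm(2)] If no compact subset of $M$ contains all the $\gamma_j$, then
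$U=(1,\infty)$ after passing to a subsequence.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The continuity of $c$ gives $C(\cX)\subseteq U$. Conversely, suppose that
$c(x_j,y_j)\to u>1$ with $x_j,y_j\in\cX(\gamma_j)$. Translate each pair by
$\Gamma$ so that the foot of the common perpendicular on $x_j$ lies in a fixed
compact set. Then all the lines meet a fixed ball. A subsequence converges to a
pair $x,y\in\cX$ with $c(x,y)=u$.

(2) We may assume that the $\gamma_j$ go deeper and deeper into one cusp. Put
this cusp at $\infty$ in the upper half-space. Then $\Gamma$ contains the
translation by some vector $w\neq0$, and $\gamma_j$ has a lift $x_j$ which is a
semicircle of radius $\rho_j\to\infty$. Translate and dilate $x_j$ to a unit
semicircle centred at the origin. Along a subsequence, these semicircles
converge to a line $x$. The function $s\mapsto c(x,x+sw)$ is continuous, equals
$1$ at $s=0$ and tends to infinity with $s$. Each of its values is the limit of
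$c(x_j,\,x_j+\lfloor s\rho_j\rfloor w)$, so $U=(1,\infty)$.
\end{proof}

\begin{defn}[Generic points]
A point $\eta\in S$ is \emph{generic} over a field $k\subseteq\R$ if every
polynomial with coefficients in $k$ which vanishes at $\eta$ vanishes on all of
$S$.
\end{defn}

\begin{prop}
\label{P:Build}
Let $k\subseteq\R$ be a countable real closed field containing the matrix
entries of $\Gamma$. There are a line $z=(\xi,\eta)$ and distinct closed
geodesics $\gamma_1,\gamma_2,\dots$, lying in a compact subset of $M$, with the
following properties.
\begin{itemize}
\item[\rm(1)] The point $\eta$ is generic over $k$, and $\xi$ is generic over
$K=\overline{k(\eta)}$.
\item[\rm(2)] The sets $\cX(\gamma_j)$ converge to a set $\cX$ which consists
of the lines of $\Gamma z$, their reverses, and a non-empty set of lines
defined over $k$.
\end{itemize}
\end{prop}

\begin{proof}
We first code lines by words. Choose loxodromic elements $a,b_1,\dots,b_\nu$ of
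$\Gamma\cap G^0$ whose fixed points are all distinct and span $V$. After
passing to high powers, they freely generate a Schottky group $\Lambda$. Its
orbit map at a point $o\in\HH^n$ is a quasi-isometric embedding of the Cayley
tree. A sequence $\omega\in\{a,b_1,\dots,b_\nu\}^{\Z}$ gives a geodesic
\[
\dots,\quad \omega_{-1}^{-1}\omega_{-2}^{-1},\quad \omega_{-1}^{-1},\quad 1,
\quad \omega_0,\quad \omega_0\omega_1,\quad \dots
\]
in this tree. Let $\omega^+$ and $\omega^-$ be the forward and backward limits
of its image in $\HH^n$, and put $L(\omega)=(\omega^+,\omega^-)$. The map $L$
is continuous, and $L(\sigma\omega)=\omega_0^{-1}L(\omega)$, where $\sigma$ is
the shift. By the stability of quasi-geodesics, every point of $L(\omega)$ is
within a uniform distance $R_0$ of the image of a vertex of this path.

For a closed shift-invariant set $\Omega$, let $\cX(\Omega)$ consist of the
lines of $\Gamma L(\Omega)$ and their reverses. These lines all project into
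one ball of radius $R_0$ in $M$. Moreover, a line of $\Gamma L(\Omega)$ which
passes within distance $\rho$ of $o$ can be written as $gL(\omega)$ with
$\omega\in\Omega$ and $d(o,go)\leq\rho+R_0$. Only finitely many $g\in\Gamma$
satisfy this inequality. Hence $\cX(\Omega)$ is closed, and
$\cX(\Omega_j)\to\cX(\Omega)$ whenever $\Omega_j\to\Omega$ in the Hausdorff
topology.

Next, call a word $a^jb_i$ with $j\geq N$ an \emph{$N$-block}. Let $Z_N$ be the
set of points $\omega^+$ for which $\omega_0\omega_1\cdots$ is a concatenation
of $N$-blocks. We claim that the Zariski closure $Z$ of $Z_N$ is all of $S$.
Each $N$-block $w$ satisfies $wZ\subseteq Z$, and so $wZ=Z$ by the descending
chain condition. The $N$-blocks generate $\Lambda$, so the stabiliser of $Z$ in
$G^0$ contains $\Lambda$. This stabiliser is closed and semi-algebraic. Being
infinite with finitely many components, it is not discrete. Now, a subgroup of
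$G^0$ which has no fixed point in $\HH^n\cup S$ and no proper invariant totally
geodesic subspace is discrete or dense (Chen--Greenberg \cite[\S4]{CG}). Our
choice of generators ensures these hypotheses. So the stabiliser is $G^0$, and
$Z=S$.

Let $F\subseteq\R$ be a countable field, and list the polynomials
$f_1,f_2,\dots$ over $F$ which do not vanish identically on $S$. We choose
words $W_1,W_2,\dots$ inductively, with $W_N$ a non-empty concatenation of
$N$-blocks, so that $f_N(\omega^+)\neq0$ whenever $\omega_0\omega_1\cdots$
begins with $W_1\cdots W_N$. This is possible because $W_1\cdots W_{N-1}Z_N$ is
Zariski dense and $\omega^+$ depends continuously on $\omega$. The infinite
word $W_1W_2\cdots$ then gives a point which is generic over $F$. The same
argument applies to the inverses of the generators. So we can choose the
negative half of $\omega$ to make $\eta=\omega^-$ generic over $k$, and then
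the other half to make $\xi=\omega^+$ generic over $K$. This gives (1).

In this sequence $\omega$, the runs of the letter $a$ have lengths tending to
infinity in both directions. Its orbit closure $\Omega$ therefore consists of
the shifts of $\omega$ and a non-empty set of sequences with at most one letter
different from $a$. The lines coded by the latter end at $\Gamma$-translates of
the fixed points of $a$, so they are defined over $k$. Thus $\cX=\cX(\Omega)$
has the form stated in (2).

Finally, choose $s_j\to-\infty$ and $t_j\to+\infty$ so that $\omega_i=a$
whenever $i$ is within $j$ of $s_j$ or $t_j$. Let $\Omega_j$ be the orbit of
the periodic sequence which repeats $\omega_{s_j}\cdots\omega_{t_j-1}$. Every
subword of this sequence of length at most $j$ occurs in $\omega$, and every
subword of $\omega$ occurs in it once $j$ is large. So $\Omega_j\to\Omega$. A
periodic sequence codes the axis of an element of $\Lambda$, so
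$\cX(\Omega_j)=\cX(\gamma_j)$ for a closed geodesic $\gamma_j$. No geodesic
occurs infinitely often, because $z$ is not defined over $k$. We may therefore
pass to a subsequence of distinct geodesics.
\end{proof}

\section{Recovering a manifold from its ortholengths}
\label{S:Rigidity}

In this section we show that the set of numbers $C(\cX)$ determines $\Gamma$ in
the following sense, and we deduce the main theorems.

\begin{prop}
\label{P:Rigid}
Let $M=\HH^n/\Gamma$ and $M'=\HH^{n'}/\Gamma'$ be hyperbolic manifolds with
$n'\leq n$. Let $k$ be a countable real closed field containing the entries of
$\Gamma$ and $\Gamma'$, and let $\cX$ be given by Proposition \ref{P:Build}.
Suppose that $\cX'$ is a closed, $\Gamma'$-invariant set of lines in
$\HH^{n'}$, invariant under reversal, whose lines all project into one compact
subset of $M'$. If $C(\cX')=C(\cX)$, then $n'=n$ and $\Gamma'$ is conjugate in
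$G$ to a subgroup of $\Gamma$.
\end{prop}

We keep these hypotheses until the proposition is proved, and begin by
describing $C(\cX)$. Since $\eta$ is generic, any $g,h\in G$ with entries in
$k$ have the following properties:
\begin{equation}
\label{E:Generic}
g\eta\text{ is not defined over }k,\qquad\text{and}\qquad
g\eta=h\eta\text{ in }S\ \Longrightarrow\ g=h .
\end{equation}
For the second, note that if $h^{-1}g$ fixes $\eta$ then it fixes all of $S$.

Put $m=n-1$. Extend $\eta$ to a basis $\eta,\eta^*,e_1,\dots,e_m$ of $V$
defined over $K$, where $\eta^*$ is null, $\ip{\eta}{\eta^*}=1$, and the $e_i$
are orthogonal to $\eta$ and $\eta^*$ with $\ip{e_i}{e_j}=-\delta_{ij}$. Then
\begin{equation}
\label{E:Chart}
X(t)=\eta^*+t_1e_1+\dots+t_me_m+\tfrac12|t|^2\eta\qquad(t\in\R^m)
\end{equation}
parameterises the null vectors with $\ip X\eta=1$, and
$\ip{X(t)}{X(t')}=\frac12|t-t'|^2$. This identifies $S\setminus\{\eta\}$ with
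the boundary $\R^m$ of the upper half-space, and we regard the real zeros of a
polynomial in $t$ as points of $S$.

The point $\xi$ corresponds to some $\tau\in\R^m$ whose co-ordinates are
algebraically independent over $K$. We may therefore identify the subring
$K[\tau]$ of $\R$ with the polynomial ring $K[t]$, and speak of the degree and
the zeros of its elements. Put $F=K(\tau)$, and let $\cQ$ be the span over $K$
of $1,t_1,\dots,t_m,|t|^2$.

Two lines defined over $k$ have $c\in k$. So by Lemma \ref{L:Dist}, every
element of $C(\cX)\setminus K$ equals $\sqrt A+\sqrt B$ for a pair of
polynomials of one of the following two types:
\begin{align*}
\text{(I)}\quad&
A=\frac{\ip Xr\ip\eta s}{\ip rs},&
B&=\frac{\ip Xs\ip\eta r}{\ip rs},&
&(r,s)\text{ a line defined over }k;\\[4pt]
\text{(II)}\quad&
A=\ip X{hX}\ip\eta{h\eta},&
B&=\ip X{h\eta}\ip X{h^{-1}\eta},&
&h\in\Gamma\setminus\{1\}.
\end{align*}
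In type I, each polynomial lies in $\cQ$, has degree $2$ and has a single real
zero, which is defined over $k$. In type II, the points $\eta$, $h\eta$ and
$h^{-1}\eta$ are distinct, by (\ref{E:Generic}) and because $\Gamma$ is
torsion-free. Both polynomials then have degree exactly $4$. The real zeros of
$A$ are the fixed points of $h$, which are defined over $k$, and those of $B$
are $h\eta$ and $h^{-1}\eta$.

In general $A$ and $B$ cannot be recovered from $\sqrt A+\sqrt B$. The next
lemma shows that here they can, apart from finitely many exceptions.

\begin{lemma}
\label{L:Roots}
Let $F'\subseteq\R$ be a finite extension of $F$. There is a number $R>1$ with
the following property. If $x,y\in\cX'$ are defined over $F'$, and if
$c(x,y)>R$ and $c(x,y)\notin K$, then $\{A(x,y),B(x,y)\}$ is a pair of type I
or II.
\end{lemma}

\begin{proof}
Write $u=c(x,y)$, $A'=A(x,y)$ and $B'=B(x,y)$. Since $u\in C(\cX)\setminus K$,
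there are two lines of $\cX$ whose pair $\{A,B\}$ has type I or II and
satisfies $u=\sqrt A+\sqrt B$. If $n=2$ then $n'=2$, and Lemma \ref{L:Dist}
shows that $\{A,B\}$ and $\{A',B'\}$ both equal $\{(u+1)^2/4,\,(u-1)^2/4\}$.

Suppose that $n\geq3$. We claim that $AB$ is a square in $F'$ for only finitely
many pairs of type I or II. The extension $F'/F$ has finitely many intermediate
fields, so the elements of $F^*$ which are squares in $F'$ fall into finitely
many classes modulo $F^{*2}$. Hence only finitely many primes of $K[t]$ can
occur to an odd power in such an element. For a point $r\neq\eta$ defined over
$K$, the polynomial $\ip Xr$ is a non-zero multiple of $|t-t_r|^2$, where $t_r$
is the parameter of $r$. It is irreducible over $K$ because $m\geq2$. Let
$\Pi$ be the finite set of points $r$ for which it is one of the primes above.

Assume that $AB$ is a square in $F'$. In type I this forces $r,s\in\Pi$. In
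type II the prime $\ip X{h\eta}$ divides $AB$ exactly once, since the other
factors do not vanish at $h\eta$. So $h\eta\in\Pi$, and by (\ref{E:Generic})
there are finitely many possibilities for $h$. This proves the claim.

Choose $R>1$ larger than $\sqrt A+\sqrt B$ for all these exceptional pairs. If
$u>R$, then $u^2=A+B+2\sqrt{AB}$ does not lie in $F'$. By (\ref{E:Quartic}),
both
\[
T^2-2(A+B)T+(A-B)^2\quad\text{and}\quad T^2-2(A'+B')T+(A'-B')^2
\]
must then be its minimal polynomial over $F'$. Therefore $\{A',B'\}=\{A,B\}$.
\end{proof}

We also need a test for the hypothesis $c(x,y)\notin K$. Call a line
\emph{polynomial} if it equals $(P(\tau),Q(\tau))$, where $P$ and $Q$ are
vectors with entries in $K[t]$ satisfying
\begin{equation}
\label{E:Poly}
\ip PP=\ip QQ=0,\qquad \ip PQ=1 .
\end{equation}
For instance, $z=(X(\tau),\eta)$ is polynomial. If $x$ and $y$ are polynomial
lines, then $A(x,y)$ and $B(x,y)$ lie in $K[t]$.

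\begin{lemma}
\label{L:Const}
If $x$ and $y$ are polynomial lines, and if $c(x,y)>1$ and $c(x,y)\in K$, then
the polynomial $A(x,y)$ is constant.
\end{lemma}

\begin{proof}
Put $u=c(x,y)$. Since $u\in K$, the relation $u^4-2(A+B)u^2+(A-B)^2=0$ holds
identically in $t$. By (\ref{E:Poly}), for each $t\in\R^m$ the numbers $A(t)$
and $B(t)$ come from a pair of lines. The relation says that $u$ equals
$\sqrt{A(t)}+\sqrt{B(t)}$ or $|\sqrt{A(t)}-\sqrt{B(t)}|$. The second is
impossible by Lemma \ref{L:Dist}. So $0\leq A\leq u^2$ on $\R^m$, and a bounded
polynomial is constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Rigid}]
We find a transcendental line in $\cX'$, show that it is a copy of $z$, and
then compare the two orbits.

\medskip\noindent
\textbf{Step 1.} \emph{The set $\cX'$ contains a line $y_0$ defined over $k$,
and a line $z'$ which is defined over a finite extension $F'$ of $F$ but not
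over $K$.}

The set $C(\cX')=C(\cX)$ is non-empty and countable, so $\cX'$ is non-empty and
countable by Lemma \ref{L:Tri}. The unit tangent vectors of its lines project
to a compact invariant set for the geodesic flow of $M'$. A minimal subset of
this is a countable union of compact orbit segments. By Baire's theorem one of
these segments has non-empty relative interior, and finitely many of its
translates under the flow then cover the minimal set. So that set is a closed
orbit. Any lift $y_0$ of it is the axis of an element of $\Gamma'$, and is
defined over $k$.

Since $C(\cX)\subseteq\overline F$, Lemma \ref{L:Tri} shows that every line of
$\cX'$ is defined over $\overline F$. The same lemma applied to $\cX$ shows
that $C(\cX)\not\subseteq K$, because $z$ is not defined over $K$. So some line
$z'\in\cX'$ is not defined over $K$. Let $F'$ be generated over $F$ by its
co-ordinates, and let $R$ be given by Lemma \ref{L:Roots}.

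\medskip\noindent
\textbf{Step 2.} \emph{The line $z'$ is polynomial.}

Some co-ordinate of $z'$ is transcendental over $K$, so there is a
$K$-derivation $\partial$ of $F'$ which does not kill it. Extend $\partial$ to
$\overline F$. Applying $\partial$ to the co-ordinates of $z'$ gives a non-zero
tangent vector $v$ to the space of lines at $z'$. Take the open set $O$ of
Lemma \ref{L:Deriv} for $v$ and $R$, and let $Y$ be the set of lines of
$\Gamma'y_0$ with both end-points in $O$.

Each $y\in Y$ is defined over $k$. By the chain rule, $\partial\,c(z',y)$ is
the derivative of $c(\cdot,y)$ along $v$, which is non-zero. Hence
$c(z',y)\notin K$, and Lemma \ref{L:Roots} gives
\begin{equation}
\label{E:Pairs}
\{A(z',y),B(z',y)\}\text{ is a pair of type I or II, for every }y\in Y.
\end{equation}
Write $z'=(p,q)$ and $\Theta=p\otimes q/\ip pq$. By Lemma \ref{L:Span}, each
entry of $\Theta$ is a $k$-linear combination of the numbers $A(z',y)$ with
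$y\in Y$. So $\Theta$ is a matrix of rank one over the unique factorisation
domain $K[t]$. It therefore equals $P\otimes Q$ for vectors $P$ and $Q$ over
$K[t]$. These represent $p$ and $q$, and they satisfy (\ref{E:Poly}).

\medskip\noindent
\textbf{Step 3.} \emph{We have $\deg P+\deg Q\leq2$.}

Evaluate the top homogeneous parts of $P$ and $Q$ at a real point where neither
vanishes. This gives null vectors $p^+$ and $q^+$. Choose a loxodromic element
of $\Gamma'$ whose fixed points differ from $p$, $q$, $p^+$ and $q^+$, and let
$g$ be a power of it so large that $c(z',gz')>R$. Then $\ip{p^+}{gp^+}$ and
$\ip{q^+}{gq^+}$ are non-zero, so
\[
A(z',gz')=\ip P{gP}\ip Q{gQ}
\]
has degree $2\deg P+2\deg Q$. This degree is positive, since $z'$ is not
defined over $K$. Lemma \ref{L:Const} now gives $c(z',gz')\notin K$, and Lemma
\ref{L:Roots} shows that the degree is at most $4$.

\medskip\noindent
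\textbf{Step 4.} \emph{We have $n'=n$, and $z'$ is the image of $z$ under an
isometry $\phi$ with entries in $k$.}

By Step 3, the polynomials in (\ref{E:Pairs}) have degree at most $2$. So all
these pairs have type I, and the entries of $\Theta$ lie in $\cQ$.

Neither $P$ nor $Q$ has degree $1$. Indeed, if $P=P_0+\sum t_iP_i$ is null for
all $t$, then its coefficients span a totally null subspace. In Lorentzian
signature such a subspace has dimension one. So $P$ is a polynomial multiple of
a constant vector, and this polynomial is constant because it divides
$\ip PQ=1$. After reversing $z'$ if necessary, we therefore have $\deg P=2$ and
$Q$ constant. In particular the entries of $P$ lie in $\cQ$.

Changing both signs if necessary, we may assume that $Q$ is future-pointing.
Define a parameterisation $X'$ over $K$ as in (\ref{E:Chart}), with $Q$ in
place of $\eta$. Then $P(t)=X'(\pi(t))$ for a non-constant polynomial map
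$\pi:\R^{n-1}\to\R^{n'-1}$. The coefficient of $Q$ in this expression shows
that $|\pi|^2\in\cQ$. So $\pi$ is affine, and its linear part multiplies all
lengths by the same positive factor. Since $n'\leq n$, it follows that $n'=n$
and that $\pi$ is a similarity. Thus there is an isometry $\phi\in G$ which
takes $\eta$ to $Q$ and takes $X(t)$ to $P(t)$ for all $t$, as points of $S$.
In particular $\phi z=z'$.

For $y=(r,s)\in Y$, the polynomial $A(z',y)=\ip Pr\ip Qs/\ip rs$ vanishes at
the point $\phi^{-1}r$, which differs from $\eta$ because $c(z',y)>1$. This
polynomial belongs to a pair of type I, so $\phi^{-1}r$ is defined over $k$.
The points $r$ are themselves defined over $k$, and they are dense in $O$ by
Lemma \ref{L:Span}. So they include a projective frame of $\mathbb P(V)$. As
$\phi$ carries one frame defined over $k$ to another, it is a scalar multiple
of a matrix over $k$. The square of the scalar lies in $k$ because $\phi$
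preserves the form, and so the scalar lies in $k$.

\medskip\noindent
\textbf{Step 5.} \emph{We have $\phi^{-1}\Gamma'\phi\subseteq\Gamma$.}

Replace $\Gamma'$ by $\phi^{-1}\Gamma'\phi$ and $\cX'$ by $\phi^{-1}\cX'$. By
Step 4 this preserves our hypotheses and the conclusion of Lemma \ref{L:Roots},
and now $z\in\cX'$.

Suppose first that $g\in\Gamma'$ satisfies $c(z,gz)>R$. Then $g\eta\neq\eta$ by
(\ref{E:Generic}), so $A(z,gz)$ has degree $4$. By Lemmas \ref{L:Const} and
\ref{L:Roots}, the polynomial
\[
B(z,gz)=\ip X{g\eta}\ip X{g^{-1}\eta}
\]
belongs to a pair of type I or II. It vanishes at $g\eta$, which is not defined
over $k$. The only such real zeros of polynomials of types I and II are the
points $h^{\pm1}\eta$ with $h\in\Gamma$. So $g\eta=h^{\pm1}\eta$ for some
$h\in\Gamma$, and (\ref{E:Generic}) gives $g=h^{\pm1}\in\Gamma$.

Now let $g\in\Gamma'$ be arbitrary, and let $g_0\in\Gamma'$ be loxodromic. The
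fixed points of $g_0$ are defined over $k$, so they are not end-points of $z$
or $gz$. Hence $c(z,g_0^jz)$ and $c(z,g_0^jgz)$ both exceed $R$ for large $j$.
Then $g_0^j$ and $g_0^jg$ lie in $\Gamma$, and so does $g$.
\end{proof}

We can now return from limits to closed geodesics.

\begin{theorem}
\label{T:Cover}
Let $M$ be a hyperbolic $n$-manifold, and let $\mathcal M$ be a countable
family of hyperbolic manifolds of dimension at most $n$. There are distinct
closed geodesics $\gamma_1,\gamma_2,\dots$ in $M$ with the following property.
If $M'\in\mathcal M$ and $D(\gamma_j)\in\cD(M')$ for infinitely many $j$, then
$M'$ is a Riemannian covering space of $M$.
\end{theorem}

\begin{proof}
Choose lattices for $M$ and for the members of $\mathcal M$, and let $k$ be a
countable real closed field containing all their entries. Take $\gamma_j$ and
$\cX$ from Proposition \ref{P:Build}. Given $M'$ as in the statement, pass to a
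subsequence so that $D(\gamma_j)=D(\gamma_j')$ for closed geodesics $\gamma_j'$
in $M'$.

Along any further subsequence, the set $U$ of Lemma \ref{L:Limit} is the same
for $\gamma_j$ and $\gamma_j'$. By part (1) of that lemma it is the countable
set $C(\cX)$. By part (2), the $\gamma_j'$ must therefore lie in a compact
subset of $M'$. Pass to a subsequence for which $\cX(\gamma_j')$ converges to
some $\cX'$. Part (1) gives $C(\cX')=U=C(\cX)$, and Proposition \ref{P:Rigid}
applies.
\end{proof}

\begin{theorem}
\label{T:Main}
If $M$ and $M'$ are finite volume hyperbolic manifolds with $\cD(M)=\cD(M')$,
then $M$ and $M'$ are isometric.
\end{theorem}

\begin{proof}
We may assume that $\dim M'\leq\dim M$. By Theorem \ref{T:Cover}, $M'$ covers
$M$. The dimensions are then equal, so by symmetry $M$ covers $M'$. Since the
volumes are finite, both coverings have degree one.
\end{proof}

In particular, suppose that the closed geodesics of two closed hyperbolic
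$3$-manifolds can be matched so that corresponding pairs have the same complex
ortholengths. Taking real parts for the pairs $(\gamma,\gamma)$ shows that the
manifolds are isometric. This answers the question of Section \ref{S:Intro}.

The \emph{multiplicity} of $d\in D(\gamma)$ is the number of $\Gamma$-orbits of
ordered pairs of unoriented lifts of $\gamma$ at distance $d$.

\begin{theorem}
\label{T:One}
Let $M$ be a finite volume hyperbolic manifold of dimension $n\geq3$. There are
infinitely many closed geodesics $\gamma$ in $M$ with the following property.
Suppose that $\gamma'$ is a closed geodesic in a finite volume hyperbolic
manifold $M'$, that $D(\gamma')=D(\gamma)$, and that either
\begin{itemize}
\item[\rm(1)] $M'$ has the same dimension and volume as $M$, or
\item[\rm(2)] $\gamma'$ has the same length as $\gamma$, and the multiplicities
agree.
\end{itemize}
Then $M'$ is isometric to $M$.
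\end{theorem}

\begin{proof}
Up to isometry, only finitely many hyperbolic $n$-manifolds have the same
volume as $M$. This is due to J\o rgensen and Thurston for $n=3$
\cite[Chapters 5 and 6]{Thurston}, and to Wang for $n\geq4$ \cite{Wang}. Let
$\mathcal M$ consist of those which are not isometric to $M$. None of them
covers $M$. So by Theorem \ref{T:Cover}, for all large $j$ the set
$D(\gamma_j)$ lies in $\cD(M')$ for no $M'\in\mathcal M$. These $\gamma_j$ have
the required property in case (1).

By Parkkonen--Paulin \cite[equation (1)]{PP}, a closed geodesic of length
$\ell$ in a hyperbolic $n$-manifold $M$ has
\[
(1+o(1))\,\kappa_n\,\frac{\ell^2}{\vol(M)}\,e^{(n-1)s}\qquad(s\to\infty)
\]
ortholengths at most $s$, counted with multiplicity, where $\kappa_n>0$ depends
only on $n$. Hence (2) implies (1).
\end{proof}

\section{Examples}
\label{S:Eg}

In this section we give two constructions which limit how far the data in
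Theorems \ref{T:Main} and \ref{T:One} can be reduced.

First, a single set $D(\gamma)$ need not determine $M$. Suppose that some
homomorphism $\pi_1(M)\to\Z$ is non-zero on $\gamma$. Reducing it modulo a
large prime gives a cyclic cover in which the pre-image $\gamma'$ of $\gamma$
is a single closed geodesic. Then $\gamma$ and $\gamma'$ have the same lifts to
$\HH^n$, so $D(\gamma')=D(\gamma)$. This accounts for the coverings in Theorem
\ref{T:Cover} and for the extra hypotheses in Theorem \ref{T:One}.

Our second construction concerns the grouping of ortholengths by geodesic. Let
$M=\HH^3/\Gamma$ be closed and oriented. Consider the $\Gamma$-orbits of
ordered pairs $(x,y)$ of oriented axes of $\Gamma$ whose underlying geodesics
are distinct. Label each orbit with
\begin{itemize}
\item $\cosh$ of the complex distance from $x$ to $y$,
\item the complex lengths of the two closed geodesics covered by $x$ and $y$,
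and
\item whether or not these two closed geodesics coincide, ignoring orientation.
\end{itemize}
We call the resulting multiset of labels the \emph{pooled ortholength spectrum}
of $M$.

\begin{theorem}
\label{T:Pooled}
There are arbitrarily large families of pairwise non-isometric closed, oriented
hyperbolic $3$-manifolds with the same pooled ortholength spectrum.
\end{theorem}

Sunada's method \cite{Sunada} uses coset spaces on which each group element has
the same number of fixed points. We need the same property for pairs of
elements.

\begin{lemma}
\label{L:Marks}
For each $r\geq1$, the symmetric group $\Sigma$ on $30r$ letters has pairwise
non-conjugate subgroups $H_0,\dots,H_r$ such that, for all
$\alpha,\beta\in\Sigma$, the number of cosets in $H_j\backslash\Sigma$ fixed by
both $\alpha$ and $\beta$ is independent of $j$.
\end{lemma}

\begin{proof}
Let $E=(\Z/2)^3$. Let $Y_1$ be the $E$-set consisting of two fixed points and
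one orbit $E/J$ for each of the seven subgroups $J$ of order $2$. Let $Y_2$
consist of two free orbits and one orbit $E/J$ for each of the seven subgroups
$J$ of order $4$. The number of points fixed by a subgroup of $E$ is as
follows.
\[
\begin{array}{l|cccc}
\text{order of the subgroup}&1&2&4&8\\\hline
Y_1&30&6&2&2\\
Y_2&30&6&2&0
\end{array}
\]
Both actions are faithful. By Burnside's theorem on marks, an action of a
finite group on a finite set is determined by the numbers of points fixed by
its subgroups. So $Y_1$ and $Y_2$ have isomorphic restrictions to every proper
subgroup of $E$.

Let $\iota_j:E\to\Sigma$ be the action on $j$ copies of $Y_1$ and $r-j$ copies
of $Y_2$, and put $H_j=\iota_j(E)$. This subgroup fixes exactly $2j$ letters,
so the $H_j$ are not conjugate. Any two elements $e,e'\in E$ generate a proper
subgroup, so the simultaneous conjugacy class of $(\iota_je,\iota_je')$ does
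not depend on $j$. The number of cosets fixed by $\alpha$ and $\beta$ is
\[
\frac18\sum_{e,e'\in E}
\#\{\sigma\in\Sigma\mid \sigma\alpha\sigma^{-1}=\iota_je,\
\sigma\beta\sigma^{-1}=\iota_je'\},
\]
and each term is independent of $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Pooled}]
Take a non-arithmetic closed, oriented hyperbolic $3$-manifold (see
\cite{GPS}). By Agol \cite{Agol}, it has a finite cover $\HH^3/\Gamma$ whose
group maps onto a free group of rank two. So for every $r$ there is a
surjection $\Gamma\to\Sigma$. Let $\Gamma_j$ be the pre-image of $H_j$, and put
$M_j=\HH^3/\Gamma_j$.

We separate these covers by a standard counting argument (compare McReynolds
\cite{McReynolds}). By Margulis' theorem \cite{Margulis}, $\Gamma$ has finite
index $I$ in its commensurator in $G$. If $M_i$ and $M_j$ are isometric, then
$\Gamma_i$ and $\Gamma_j$ are conjugate in this commensurator. Such a conjugacy
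class splits into at most $I$ classes under conjugation by $\Gamma$, and the
$\Gamma_j$ are pairwise non-conjugate in $\Gamma$. So the $M_j$ fall into at
least $(r+1)/I$ isometry classes, where $I$ does not depend on $r$.

It remains to compare the pooled spectra. The groups $\Gamma$ and $\Gamma_j$
have the same axes. Fix a pair $(x,y)$ as above, and let $g$ and $h$ generate
the stabilisers of $x$ and $y$ in $\Gamma$. The pair has trivial stabiliser, so
the $\Gamma_j$-orbits in its $\Gamma$-orbit correspond to the cosets
$\Gamma_jf$, through $f\mapsto(fx,fy)$. All these pairs have the same complex
distance. Suppose that the orbits of $\Gamma_jf$ under right multiplication by
$g$ and by $h$ have sizes $a$ and $b$. Then the closed geodesics covered by
$fx$ and $fy$ have the complex lengths of $g^a$ and $h^b$. The cosets with
$a\mid a_0$ and $b\mid b_0$ are those fixed by $g^{a_0}$ and $h^{b_0}$. By
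Lemma \ref{L:Marks} and M\"obius inversion, the number of cosets with given
$(a,b)$ is independent of $j$.

The two closed geodesics can coincide only if $y$ equals $sx$, up to reversal,
for some $s\in\Gamma$. Fix such an $s$. They then coincide exactly when
$\Gamma_jf$ is fixed by $sg^{-e}$ for some $e$ with $0\leq e<a$. In that case
$e$ is unique and $b=a$. Applying Lemma \ref{L:Marks} and M\"obius inversion to
the pairs $(g^{a_0},sg^{-e})$ shows that the number of these cosets with given
$a$ is also independent of $j$. So each $\Gamma$-orbit of pairs contributes the
same labels to every $M_j$.
\end{proof}

\section{Further questions}
\label{S:Conc}

The geodesics of Theorem \ref{T:One} are special, since they spend long periods
spiralling about one fixed geodesic. Our proof gives no bound on their length,
and it says nothing about a typical closed geodesic. In all the examples of
Section \ref{S:Eg} the manifolds are commensurable, which suggests the
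following question.

\begin{problem}
Let $\gamma$ be any closed geodesic in a hyperbolic manifold $M$. Do its length
and its ortholengths, with their multiplicities, determine the
commensurability class of $M$? In dimension $3$, does the pooled ortholength
spectrum do so?
\end{problem}

We also do not know whether Theorem \ref{T:One} holds for surfaces. Theorem
\ref{T:Cover} compares $M$ with countably many manifolds at a time, because the
line $z$ has to be generic over the entries of all their lattices. This is
enough for Theorem \ref{T:Main} in every dimension, but surfaces of a given
area form continuous families.

\end{document}
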